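\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title[Eigenvalues at arbitrary gap edges]{Eigenvalue Asymptotics at Arbitrary Gap Edges of Periodic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

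\begin{abstract}
We consider a periodic second-order elliptic operator in $\R^d$, perturbed by a potential of order $|x|^{-\alpha}$, and study the number $\cN(\lambda)$ of eigenvalues near an edge of a spectral gap whose distance to the edge exceeds $\lambda$. We assume nothing about the edge: it may be attained by several band functions, at degenerate or non-isolated extrema. For $\alpha<2$ we obtain the leading term of $\cN(\lambda)$ as $\lambda\downarrow0$ in terms of the density of states; here a magnetic field of any flux, rational or not, may be present. For zero flux we determine the critical decay rate $\alpha_*\in[2,\infty]$ which separates infinitely many from finitely many eigenvalues, and show that it is rational or infinite. We also prove that, for all but finitely many $\alpha>0$, the function $1+\cN(\lambda)$ is of order $\lambda^{-\kappa(\alpha)}$ up to a power of $|\ln\lambda|$, where $\kappa$ is piecewise linear-fractional and is found by counting cubes in the Brillouin zone. In an explicit example, $\alpha_*=3$ and the semiclassical formula fails for $2<\alpha<3$.
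\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The discrete spectrum which an impurity creates in the gaps of a periodic operator has been studied for a long time (see the survey \cite{Bi} and the introduction of \cite{Ze}). Two basic questions are whether the eigenvalues accumulate at a given edge of a gap and, if so, at what rate. In this article we treat both questions for power-like impurity potentials, with no hypothesis on the edge.

Let us introduce the operators. In ${\rm L}^2(\R^d)$, $d\ge1$, define through its quadratic form
\begin{equation}\label{H0}
H_0:=(-i\nabla-A)\cdot g\,(-i\nabla-A)+V,\qquad A(x)=Bx+A_{\rm per}(x).
\end{equation}
Here $g$, $A_{\rm per}$, $V$ are real, bounded, measurable and $\Z^d$-periodic, the matrix $g$ is symmetric and uniformly positive, and $B$ is a constant real antisymmetric matrix. Other lattices are reduced to $\Z^d$ by a linear change of variables. We perturb $H_0$ by a real bounded potential $W(x)=O(|x|^{-\alpha})$, $\alpha>0$.

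If $B=0$, an edge of a gap is called \emph{regular} when it is attained by a single band function, at finitely many points, with non-degenerate Hessians. At such an edge the problem reduces to Schr\"odinger operators with effective masses. The critical decay rate is then $\alpha=2$, and for $\alpha<2$ the counting function is semiclassical, of order $\lambda^{d/2-d/\alpha}$. For the multidimensional theory we refer to Khryashchev \cite{Kh} and Raikov \cite{R1}, the works closest to ours; see also \cite{Bi,Iv}, and \cite{R2} for waveguides. As far as we know, the available results on this problem all rest on hypotheses about the band functions near the edge.

Regularity holds for Hill operators and at the bottom of the spectrum of $-\Delta+V$ \cite{KS1}; for generic potentials see \cite{KR} and the recent preprint \cite{TY}. However, genericity does not help with a given operator. Symmetries can force several bands to meet at an edge, and a periodic magnetic potential can make even the bottom of the spectrum degenerate \cite{Sh}. If the flux of $B$ is irrational, there are no band functions at all. Degenerate extrema have been investigated when they form a smooth manifold \cite{LSW,Ze}. For operators $T(-i\nabla)-W$ with a general symbol $T$, criteria for the existence of bound states and upper bounds on their number are given in \cite{HHRV}.

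We show that for $\alpha<2$ the semiclassical formula holds at \emph{every} edge of \emph{every} operator \eqref{H0}. This includes Coulomb tails. For faster decay the formula is false in general, and the critical rate need not be $2$. For $B=0$ we find the critical rate and the power of $\lambda$ which replaces the semiclassical one. Both are determined by the integrals of the inverse band function over small cubes.

Section \ref{s2} introduces the relevant characteristics of the edge and contains the statements of the results, followed by comments. The proofs occupy Section \ref{s3}. A proposition on two-dimensional operators, including the explicit example, is proved in the Appendix.

\section{Main Results}\label{s2}

\subsection{Spectral characteristics of the unperturbed operator}\label{ss21}
We write $N_{\mathcal I}(S):={\rm rank}\,\one_{\mathcal I}(S)$ for a self-adjoint operator $S$ and an interval $\mathcal I$, and set
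$$
\jb{x}:=(1+|x|^2)^{1/2},\qquad \omega(x):=\jb{x}^{-\alpha},\qquad p:=d/\alpha .
$$
The sets $n+[0,1)^d$, $n\in\Z^d$, are called \emph{cells}, and $\one_n$ are their characteristic functions. The letters $c,C$ denote positive constants independent of $\lambda$.

Fix a gap $(\cE^-,\cE^+)$ in $\sigma(H_0)$, possibly with $\cE^-=-\infty$, and one of its finite edges $\cE^\pm$. In order to handle both signs at once, put
$$
L:=\pm(H_0-\cE^\pm).
$$
Then $0\in\sigma(L)$, and $(-3\delta,0)\cap\sigma(L)=\emptyset$ for some $\delta>0$. The eigenvalues of $H_0\mp W$ near $\cE^\pm$ are counted by
$$
\cN(\lambda):=N_{(-\delta,-\lambda)}(L-W),\qquad 0<\lambda<\delta .
$$
Since $W$ is relatively compact, $\cN(\lambda)$ is finite, and another choice of $\delta$ changes it by $O(1)$.

The density of states near the edge is the measure $\rho(\mathcal I):=\tr\one_0\one_{\mathcal I\cap[0,1)}(L)\one_0$. We put $\rho(s):=\rho((-\infty,s))$ for $s\in\R$, and
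$$
\Phi(\lambda):=\int_{[0,1)}(t+\lambda)^{-p}\,d\rho(t).
$$

Assume for the rest of this subsection that $B=0$. Set $\T^d:=\R^d/\Z^d$ and $\mathfrak h:={\rm L}^2([0,1)^d)$. The Floquet transform
\begin{equation}\label{floq}
(\mathcal Fu)(k):=\sum_{n\in\Z^d}e^{-2\pi ik\cdot n}u(\cdot+n)
\end{equation}
maps ${\rm L}^2(\R^d)$ unitarily onto ${\rm L}^2(\T^d;\mathfrak h)$, and turns $L$ into a direct integral of operators $L(k)$. Their resolvents are compact and real-analytic in $k$. Let $E(k)$ be the least non-negative eigenvalue of $L(k)$. Thus $E$ is the distance from the edge to the adjacent band function; it is continuous, and $\min E=0$. Introduce the measures
$$
d\mu_\lambda(k):=\frac{\one_{\{E(k)<1\}}\,dk}{E(k)+\lambda},\qquad\lambda\ge0,
$$
with $1/0:=\infty$. Let $Z$ be the set of points of $\T^d$ all of whose neighbourhoods have infinite $\mu_0$-measure.

A \emph{cube} in $\T^d$ is a set $Q=Q(k,\ell):=k+[-\ell/2,\ell/2]^d$ with side $\ell=\ell(Q)\in(0,1/2]$. Distances on $\T^d$ are taken in the maximum norm. We call $Q$ \emph{admissible} if $\dist(Q,Z)\ge\ell(Q)$; if $Z=\emptyset$, all cubes are admissible.

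\begin{defi}\label{d21}
If $Z$ is infinite, we set $\alpha_*:=\infty$. If $Z$ is finite, $\alpha_*$ is the infimum of those $\beta>0$ for which $\ell(Q)^{\beta-d}\mu_0(Q)$ is bounded on the set of admissible cubes.
\end{defi}

Finally, let $\cD_j$, $j\ge1$, be the set of dyadic cubes of side $2^{-j}$ in $\T^d$, and put
$$
a_\lambda(Q):=\ell(Q)^{\alpha-d}\mu_\lambda(Q),\qquad M_j(\lambda,\tau):=\#\{Q\in\cD_j\,|\,a_\lambda(Q)>\tau\}.
$$

\subsection{Statement of the results}\label{ss22}
In all three theorems the edge is arbitrary, and $W$ is real, bounded and measurable. In the first one $W$ may change sign.

\begin{theorem}\label{th1}
Let $B$ be arbitrary, $\alpha\in(0,2)$, and
\begin{equation}\label{prof}
W(x)=|x|^{-\alpha}\big(w(x/|x|)+o(1)\big),\quad |x|\to\infty,\qquad w\in C(\mathbb S^{d-1};\R).
\end{equation}
Set $\mathcal C(w):=d^{-1}\int_{\mathbb S^{d-1}}w_+^{p}\,dS$.

{\rm (i)} We have $\Phi(\lambda)\ge c\lambda^{d/2-p}$ for $\lambda\in(0,1]$, and
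\begin{equation}\label{weyl}
\cN(\lambda)=(\mathcal C(w)+o(1))\,\Phi(\lambda),\qquad\lambda\downarrow0 .
\end{equation}

{\rm (ii)} If $B=0$, there exist $c_0>0$, a rational $\gamma\in[0,d/2]$ and an integer $m\ge0$ such that $\rho(s)=c_0s^\gamma|\ln s|^m(1+o(1))$ as $s\downarrow0$, and
$$
\cN(\lambda)=\Big(c_0\,\mathcal C(w)\frac{\Gamma(\gamma+1)\Gamma(p-\gamma)}{\Gamma(p)}+o(1)\Big)\lambda^{\gamma-p}|\ln\lambda|^m,\qquad\lambda\downarrow0 .
$$
\end{theorem}

For general $\alpha$ we will use the condition
\begin{equation}\label{two}
c|x|^{-\alpha}\le W(x)\le C|x|^{-\alpha}\quad\text{for large }|x|.
\end{equation}

\begin{theorem}\label{th2}
Let $B=0$.

{\rm (i)} If $\alpha>\alpha_*$ and $W(x)=O(|x|^{-\alpha})$, then $\cN(\lambda)=O(1)$ as $\lambda\downarrow0$.

{\rm (ii)} If $0<\alpha<\alpha_*$ and \eqref{two} holds, then $\cN(\lambda)\to\infty$ as $\lambda\downarrow0$.

{\rm (iii)} If $Z$ is finite, then $\alpha_*$ is finite and rational, and $\alpha_*\ge2$.
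\end{theorem}

\begin{theorem}\label{th3}
Let $B=0$. There exist a non-increasing function $\kappa:(0,\infty)\to[0,\infty)$ and a finite set $\mathcal A\subset\mathbb Q$, depending only on $E$, with the following properties.

{\rm (i)} Let $\alpha>0$ and let \eqref{two} hold. Then for small $\lambda$ we have
$$
\cN(\lambda)\le C\lambda^{-\kappa(\alpha)}|\ln\lambda|^{C},
$$
and, if $\alpha\notin\mathcal A$, also $1+\cN(\lambda)\ge c\lambda^{-\kappa(\alpha)}$.

{\rm (ii)} If $\alpha\notin\mathcal A$, then
$$
\kappa(\alpha)=\lim_{\lambda\downarrow0}|\ln\lambda|^{-1}\ln\Big(1+\max_{j\ge1}M_j(\lambda,1)\Big).
$$

{\rm (iii)} Finitely many points divide $(0,\infty)$ into open intervals on each of which $\kappa$ is a linear-fractional function with integer coefficients.
\end{theorem}

\subsection{Comments on the main results}\label{ss23}
By Fubini's theorem,
\begin{equation}\label{fub}
\int_{\R^d}\rho\Big(b\big(w(x/|x|)|x|^{-\alpha}-\lambda\big)\Big)dx=\mathcal C(w)\int(t/b+\lambda)^{-p}d\rho(t),\qquad b>0 .
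\end{equation}
Taking $b=1$, we see that \eqref{weyl} is the semiclassical formula. At a regular edge $\gamma=d/2$ and $m=0$, and we recover the law known from \cite{Kh,R1}. At a Landau level $\rho$ has an atom at $0$, and we recover the law of \cite{R0} for $\alpha<2$. Integrals like $\Phi(\lambda)$ also appear in the large coupling limit with $\lambda$ fixed \cite{BSl}.

The points of $Z$ are the analogues of the thick zeros of \cite{HHRV}, where each such zero of a symbol $T$ is shown to produce a bound state of $T(-i\nabla)-W$. Theorem \ref{th2} implies a converse in our setting: if $Z$ is finite, then sufficiently fast power decay leaves only finitely many eigenvalues. For $d=2$ and smooth coefficients, $E$ has finitely many zeros \cite[Theorem 2.1]{FK}, so that $\alpha_*<\infty$ at every edge.

For $\alpha\ge2$ we determine the power of $\lambda$ but not a leading coefficient, and Theorem \ref{th2} leaves out $\alpha=\alpha_*$. Already for $H_0=-\Delta$, $d\geq3$, and $\alpha=2$, the function $\cN$ is bounded or grows like $|\ln\lambda|$ according to the size of $W$ \cite{KS2}. So finiteness at $\alpha=\alpha_*$ is not decided by \eqref{two}, and the logarithmic factor in Theorem \ref{th3} cannot be dropped in general.

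The next proposition shows that in the plane the classical value $\alpha_*=2$ characterizes quadratic edges, and that the range of $\alpha$ in Theorem \ref{th1} cannot be extended beyond $2$.

\begin{pr}\label{p21}
Let $d=2$ and $B=0$.

{\rm (i)} We have $\alpha_*=2$ if and only if $E^{-1}(0)$ is finite and $E(k)\ge c\dist(k,E^{-1}(0))^2$.

{\rm (ii)} Let $g=I$, $A=(0,-\sqrt2\,\pi\cos2\pi x_1)$, $V=-|A|^2$. Then $\inf\sigma(H_0)=0$, and at this edge
$$
\gamma=\frac34,\qquad\alpha_*=3,\qquad\kappa(\alpha)=\frac{3-\alpha}{4(\alpha-1)}\quad\text{for }2<\alpha<3 .
$$
\end{pr}

In this example $\kappa(\alpha)$ exceeds the semiclassical exponent $(2/\alpha-3/4)_+$ throughout $(2,3)$. For $8/3<\alpha<3$ there are infinitely many eigenvalues, although $\Phi$ is bounded. That a magnetic potential can produce a degenerate lower edge was discovered in \cite{Sh}.

\section{Proofs of the Main Results}\label{s3}

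\subsection{Auxiliary results}\label{ss31}
If $S$ is self-adjoint, $K\ge0$ is compact and $t>0$, then
\begin{equation}\label{pert}
N_{(a,b)}(S)\le N_{(a-t,b)}(S-K)+N_{(t,\infty)}(K).
\end{equation}
To see this, split $K$ into a part with spectrum in $[0,t]$ and a part of rank $N_{(t,\infty)}(K)$, and use the bounds for bounded and finite-rank perturbations in \cite[Chapter 9, Sections 3 and 4]{BS2}.

\begin{lemma}\label{l1}
{\rm (i)} For a bounded interval $\mathcal I$, the operator $\one_n\one_{\mathcal I}(L)$ is Hilbert--Schmidt, and its Hilbert--Schmidt norm does not depend on $n$.

{\rm (ii)} If $\phi\in C_0^\infty(\R)$, then $\|\one_m\phi(L)\one_n\|\le C_N\jb{m-n}^{-N}$ for every $N$.

{\rm (iii)} If $\phi\in C_0^\infty(\R)$, $|U_1|\le C\jb{x}^{a}$ and $|U_2|\le C\jb{x}^{-b}$ with $b>a$, then $U_1\phi(L)U_2$ is compact.
\end{lemma}
\begin{proof}
These facts are standard. The diamagnetic inequality and the Gaussian bound show that $e^{-H_0}$ maps ${\rm L}^2$ boundedly into ${\rm L}^\infty$ (see \cite{Ou}). Moreover, $H_0$ commutes with the magnetic translations $u\mapsto e^{iBn\cdot x}u(x-n)$. This gives (i). For (ii) we may assume $H_0\ge1$. Then $\phi(L)=\int h(t)\cos(t\sqrt{H_0})\,dt$ with a Schwartz function $h$, and it remains to use the finite speed of propagation (see \cite{Si}). By (ii) and the Schur test, $U_1\phi(L)U_2$ is the norm limit of finite sums of its blocks $\one_mU_1\phi(L)U_2\one_n$, which are compact by (i).
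\end{proof}

Since $L$ need not be bounded below, we will replace it by a bounded non-negative operator. Fix a real function $f$ such that $f-2\in C_0^\infty(\R)$, $f(t)=t$ on $[0,1]$, and $f\ge1$ on $(-\infty,-3\delta]\cup[1,\infty)$. Set
$$
T:=f(L),\qquad P:=\one_{[0,1)}(L),\qquad P^\perp:=I-P .
$$
Then $T=L$ on $\Ran P$, and $T\ge1$ on $\Ran P^\perp$. The next lemma is an IMS localization formula for $T$.

\begin{lemma}\label{l2}
Let $\chi_j$ be real Lipschitz functions with $\sum_j\chi_j^2\le1$ and $|\nabla\chi_j|\le b\jb{x}^{-\vartheta}$, where $\vartheta\in[0,1]$. Assume that each cell meets at most $J$ of their supports. Then $\cR:=\frac12\sum_j[\chi_j,[\chi_j,T]]$ satisfies
$$
\|\one_m\cR\one_n\|\le C_Jb^2\jb{m}^{-\vartheta}\jb{n}^{-\vartheta}\jb{m-n}^{-d-1},\qquad\pm\cR\le C_Jb^2\jb{x}^{-2\vartheta}.
$$
If $\sum_j\chi_j^2=1$, then $T=\sum_j\chi_jT\chi_j+\cR$.
\end{lemma}
\begin{proof}
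At most $2J$ indices contribute to $\one_m\cR\one_n=\frac12\sum_j[\chi_j,[\chi_j,\one_mT\one_n]]$. Here we may replace $\chi_j$ by $\chi_j-\chi_j(m)$, which on the two cells is bounded by $Cb\jb{m-n}^2(\jb{m}\jb{n})^{-\vartheta/2}$. Lemma \ref{l1} (ii) now gives the first estimate, and the Schur test gives the second. The last claim follows by expanding the commutators.
\end{proof}

\subsection{Restriction to a neighbourhood of the edge}\label{ss32}
For a real function $U=O(\omega)$ put
$$
n(\lambda;U):=N_{(-\infty,-\lambda)}\big(P(L-U)P\big).
$$
This quantity is non-decreasing in $U$. We remove the off-diagonal part of the perturbation by factoring it through two compact operators, as in \cite[Section 3.2]{R2}.

\begin{pr}\label{p1}
Let $\alpha>0$ and $\eps>0$.

{\rm (i)} If $W=O(\omega)$, and $U$ is bounded and equals $W$ outside a ball, then
$$
n(\lambda;U-\eps\omega)-O(1)\le\cN(\lambda)\le n(\lambda;U+\eps\omega)+O(1),\qquad\lambda\downarrow0.
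$$

{\rm (ii)} If $U=O(\omega)$ and $\sup|U|<1$, then
$$
n(\lambda;U)\le N_{(-\infty,-\lambda)}(T-U)\le n(\lambda;U+\eps\omega)+O(1),\qquad\lambda\downarrow0.
$$
\end{pr}
\begin{proof}
Take a real $\phi\in C_0^\infty(\R)$ equal to $1$ on $[0,1]$. By Lemma \ref{l1} (iii), the operators
$$
X:=\eps^{1/2}\omega^{1/2}P,\qquad Y:=\eps^{-1/2}\omega^{-1/2}\phi(L)WP^\perp
$$
are compact, and $X^*Y=PWP^\perp$. Hence $K_\pm:=(X\pm Y)^*(X\pm Y)\ge0$ are compact, and
\begin{equation}\label{block}
L_\pm:=L-W\pm K_\pm=P(L-W\pm\eps\omega)P\,\oplus\,\big(P^\perp(L-W)P^\perp\pm Y^*Y\big).
\end{equation}
By \eqref{pert},
$$
N_{(-\delta/2,-\lambda)}(L_+)-O(1)\le\cN(\lambda)\le N_{(-2\delta,-\lambda)}(L_-)+O(1).
$$
The second summand in \eqref{block} has no essential spectrum in $(-3\delta,1)$, so it contributes $O(1)$. The first one is a compact perturbation of a non-negative operator, so it has finitely many eigenvalues in $(-\infty,-\delta/2]$. This proves (i) for $U=W$.

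In general $P(W-U)P=P\omega^{1/2}K\omega^{1/2}P$, where $K:=\omega^{-1/2}\phi(L)(W-U)\phi(L)\omega^{-1/2}$ is compact. Thus, up to finite-rank operators, $\pm P(W-U)P\le\eps P\omega P$. Since $\eps$ is arbitrary, (i) follows.

The first inequality in (ii) is the mini-max principle. For the second, write \eqref{block} with $T,U$ instead of $L,W$, and use $K_-\ge0$. The operator $P^\perp(T-U)P^\perp-Y^*Y$ has finitely many negative eigenvalues, because $P^\perp(T-U)P^\perp\ge(1-\sup|U|)P^\perp$.
\end{proof}

\subsection{Slow decay: proof of Theorem \ref{th1}}\label{ss33}
By a \emph{box} we mean a cube $\Lambda\subset\R^d$ which is a union of cells. Let $T_\Lambda$ be the compression of $T$ to ${\rm L}^2(\Lambda)$. Since $T_\Lambda-2$ is compact, $N_\Lambda(s):=N_{(-\infty,s)}(T_\Lambda)$ is finite for $s<2$; it vanishes for $s\le0$. We need to compare $N_\Lambda$ with $\rho$ without knowing anything about the regularity of $\rho$. The point of the next lemma is that the errors are themselves expressed through $\rho$.

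\begin{lemma}\label{l3}
{\rm (i)} For each $\eps\in(0,1)$ there is $K_\eps$ such that, for every box $\Lambda$ of side $R$ and $K_\eps R^{-2}\le s\le1/2$,
$$
\rho((1-\eps)s)-\eps\rho(s)\le|\Lambda|^{-1}N_\Lambda(s)\le(1+\eps)\rho((1+\eps)s).
$$

{\rm (ii)} We have $\rho(s)\ge cs^{d/2}$ for $s\in(0,1]$.
\end{lemma}
\begin{proof}
For $s\in(0,1]$ set $r_\Lambda(s):=\tr(s-T_\Lambda)_+=\int_0^sN_\Lambda(t)dt$ and $r(s):=\int_0^s\rho(t)dt$. Evaluating $s-T\le(s-T)_+$ on the eigenfunctions of $T_\Lambda$ with eigenvalues below $s$, we get Berezin's inequality \cite{Be}
\begin{equation}\label{ber}
r_\Lambda(s)\le\tr\one_\Lambda(s-T)_+\one_\Lambda=|\Lambda|\,r(s).
\end{equation}

For a reverse bound, let $h:=\lceil\eps^2R/8d\rceil$, $\chi(x):=\min\{1,h^{-1}\dist(x,\R^d\setminus\Lambda)\}$, and $\Pi:=\one_{[0,s)}(L)$. Then $0\le\chi\Pi\chi\le1$ in ${\rm L}^2(\Lambda)$. Moreover, $\chi T\chi=\frac12(\chi^2T+T\chi^2)-\cR$ with $\cR=\frac12[\chi,[\chi,T]]$. Therefore
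$$
r_\Lambda(s)\ge\tr(s-T)\chi\Pi\chi=s\tr\chi\Pi\chi-\tr\chi T\Pi\chi+\tr\Pi\cR\Pi .
$$
The first trace on the right is at least $(R-2h)^d\rho(s)$, and the second is at most $|\Lambda|\int_{[0,s)}t\,d\rho(t)$. The block $\one_m\cR\one_n$ vanishes unless one of the two cells lies in $\Lambda$, and $\|\one_n\Pi\|_{\rm HS}^2=\rho(s)$. So Lemma \ref{l2} with $\vartheta=0$ gives $|\tr\Pi\cR\Pi|\le Ch^{-2}|\Lambda|\rho(s)$. If $sR^2\ge K_\eps$ with $K_\eps$ large, we obtain
\begin{equation}\label{ber2}
|\Lambda|^{-1}r_\Lambda(s)\ge r(s)-\big(2dhs/R+Ch^{-2}\big)\rho(s)\ge r(s)-\eps^2s\rho(s).
\end{equation}
Now (i) follows from \eqref{ber}, \eqref{ber2}, the monotonicity of $\rho$, and
$$
r_\Lambda(s)-r_\Lambda((1-\eps)s)\le\eps sN_\Lambda(s)\le r_\Lambda((1+\eps)s)-r_\Lambda(s).
$$

To prove (ii), let $R\in\mathbb N$ and apply Lemma \ref{l2} to a partition $\sum\chi_j^2=1$ with $|\nabla\chi_j|\le C/R$ and supports in boxes of side $3R$. Since $\inf\sigma(T)=0$, one of these boxes satisfies $\inf\sigma(T_\Lambda)\le C_1R^{-2}$. Choose the least $R$ with $2C_1R^{-2}\le s$. Then \eqref{ber} yields $s/2\le(3R)^ds\rho(s)$.
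\end{proof}

In particular, $\Phi(\lambda)\ge(2\lambda)^{-p}\rho(\lambda)\ge c\lambda^{d/2-p}$. Thus $\Phi(\lambda)\to\infty$ if $\alpha<2$.

\begin{pr}\label{p2}
Let $\alpha\in(0,2)$ and $\sup|U|<1$, and let $U$ satisfy \eqref{prof} with a profile $u\in C(\mathbb S^{d-1};\R)$. Then $N_{(-\infty,-\lambda)}(T-U)=(\mathcal C(u)+o(1))\Phi(\lambda)$ as $\lambda\downarrow0$.
\end{pr}
\begin{proof}
Fix $\theta\in(\alpha/2,1)$, a negative power of two $\eps\le1/4$, and a large integer $i_0$. For $i\ge i_0$ cut $[-2^{i+1},2^{i+1})^d\setminus[-2^i,2^i)^d$ into boxes $\Lambda$ of side $R_\Lambda:=2^{\lfloor\theta i\rfloor}$. For the remaining central box $\Lambda_0$ put $R_{\Lambda_0}:=2^{\lfloor\theta i_0\rfloor}$. Let $\Lambda^+$ (resp., $\Lambda^-$) be the box obtained by moving the faces of $\Lambda$ outwards (resp., inwards) by $\eps R_\Lambda$. With distances in the maximum norm, set
$$
\tilde\chi_\Lambda(x):=\Big(1-\frac{2\dist(x,\Lambda)}{\eps R_\Lambda}\Big)_+,\qquad\chi_\Lambda:=\tilde\chi_\Lambda\Big(\sum_{\Lambda'}\tilde\chi_{\Lambda'}^2\Big)^{-1/2}.
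$$
The values $R_\Lambda$ of adjacent boxes differ at most by a factor $2$. Hence $\chi_\Lambda$ is supported in $\Lambda^+$ and equals $1$ on $\Lambda^-$. Also $|\nabla\chi_\Lambda|\le C\eps^{-1}(2^{i_0}+|x|)^{-\theta}\le b\jb{x}^{-\alpha/2}$, where $b\to0$ as $i_0\to\infty$. For large $i_0$, Lemma \ref{l2} gives
\begin{equation}\label{ims}
-\eps\omega\le T-\sum_\Lambda\chi_\Lambda T\chi_\Lambda\le\eps\omega .
\end{equation}

Put $s_\Lambda^+:=\sup_{\Lambda^+}(U+\eps\omega)$, $s_\Lambda^-:=\inf_{\Lambda^-}(U-\eps\omega)$, and $U_\pm(x):=(u(x/|x|)\pm2\eps)|x|^{-\alpha}$. For $x\in\Lambda$ we have $R_\Lambda=o(|x|)$ and $R_\Lambda^{-2}=o(|x|^{-\alpha})$ as $|x|\to\infty$. So, increasing $i_0$, we can ensure that
\begin{equation}\label{osc}
U_-(x)\le s_\Lambda^--4K_\eps R_\Lambda^{-2},\qquad s_\Lambda^++4K_\eps R_\Lambda^{-2}\le U_+(x)\le\tfrac12,\qquad x\in\Lambda\ne\Lambda_0 .
\end{equation}
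By \eqref{ims} and the mini-max principle,
$$
\sum_{\Lambda\ne\Lambda_0}N_{\Lambda^-}(s_\Lambda^--\lambda)\le N_{(-\infty,-\lambda)}(T-U)\le N_{\Lambda_0^+}(1+\eps)+\sum_{\Lambda\ne\Lambda_0}N_{\Lambda^+}(s_\Lambda^+-\lambda).
$$
For the upper bound we used the isometry $v\mapsto\{\chi_\Lambda v\}$, and for the lower one the test functions $v=\sum v_\Lambda$ with $v_\Lambda\in{\rm L}^2(\Lambda^-)$, for which $\chi_\Lambda v=v_\Lambda$.

Let $\Lambda\ne\Lambda_0$. Lemma \ref{l3} (i) with $s=s_\Lambda^+-\lambda+4K_\eps R_\Lambda^{-2}$ and \eqref{osc} yield
$$
N_{\Lambda^+}(s_\Lambda^+-\lambda)\le(1+\eps)(1+2\eps)^d\int_\Lambda\rho\big((1+\eps)(U_+-\lambda)\big)dx
$$
if $s_\Lambda^+>\lambda$; otherwise the left-hand side is zero. Similarly,
$$
N_{\Lambda^-}(s_\Lambda^--\lambda)\ge(1-2\eps)^d\int_\Lambda\Big(\rho\big((1-\eps)(U_--\lambda)\big)-\eps\rho(U_+-\lambda)\Big)dx
$$
if $s_\Lambda^--\lambda\ge4K_\eps R_\Lambda^{-2}$; otherwise the right-hand side is non-positive.

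We sum over $\Lambda$. Since $\rho$ is bounded, adding the integrals over $\Lambda_0$ costs $O(1)$. The integral on the right of \eqref{fub} lies between $\min\{1,b^p\}\Phi(\lambda)$ and $\max\{1,b^p\}\Phi(\lambda)$. Consequently
$$
\big(\mathcal C(u-2\eps)-C\eps\big)\Phi(\lambda)-O(1)\le N_{(-\infty,-\lambda)}(T-U)\le\big(\mathcal C(u+2\eps)+C\eps\big)\Phi(\lambda)+O(1),
$$
with $C$ independent of $\eps$. Divide by $\Phi(\lambda)$, let $\lambda\downarrow0$, and then $\eps\downarrow0$.
\end{proof}

Let $U$ equal $W$ outside a ball and $0$ inside it, the ball being so large that $|U|\le1/2$. For $\eps<1/4$, Proposition \ref{p1} gives
$$
N_{(-\infty,-\lambda)}(T-U+2\eps\omega)-O(1)\le\cN(\lambda)\le N_{(-\infty,-\lambda)}(T-U-\eps\omega)+O(1).
$$
Applying Proposition \ref{p2} with the profiles $w-2\eps$ and $w+\eps$, we obtain Theorem \ref{th1} (i).

From now on $B=0$, and \emph{subanalytic} means globally subanalytic. Such sets form an o-minimal structure \cite{DM}. In particular, they are stable under Boolean operations and projections, suprema of subanalytic families of functions are subanalytic, and subanalytic functions of one variable have Puiseux expansions at $0$.

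Near each $k_0\in\T^d$ we can choose $b>\max\{1,E(k_0)\}$ so that the projection $\one_{(-\delta,b)}(L(k))$ is analytic in $k$ and has an analytic orthonormal frame. In this frame $L(k)$ is an analytic non-negative Hermitian matrix. Hence $E$ and the eigenvalues of $L(k)$ in $[0,1)$ are subanalytic on every bounded cube in $\R^d$.

Thus $\rho(s)$ is a finite sum of volumes of fibres of subanalytic families. By \cite{CLR}, such a volume is a polynomial in finitely many subanalytic functions of the parameter and their logarithms. The Puiseux expansions then give $\rho(s)=c_0s^\gamma|\ln s|^m(1+o(1))$ with $\gamma\in\mathbb Q$ and an integer $m\ge0$. Lemma \ref{l3} (ii) and the boundedness of $\rho$ show that $c_0>0$ and $0\le\gamma\le d/2<p$. Finally,
$$
\Phi(\lambda)=p\lambda^{-p}\int_0^\infty\rho(\lambda t)(1+t)^{-p-1}dt,
$$
and Theorem \ref{th1} (ii) follows by dominated convergence.

\subsection{Reduction to counting cubes}\label{ss34}
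Now $\alpha>0$ is arbitrary. Denote by $\|\cdot\|_*$ the norm of the Sobolev space ${\rm H}^{\alpha/2}$ on $\T^d$, for scalar or $\mathfrak h$-valued functions. The \emph{double} of a cube is the concentric open cube with twice the side. The next lemma eliminates the Bloch eigenfunctions, which may be discontinuous where bands cross.

\begin{lemma}\label{l4}
For each $\tau>0$ there are $c,C>0$ such that the following holds for all $\lambda>0$.

{\rm (i)} If the cubes $Q_1,\dots,Q_N$ have disjoint doubles and $a_\lambda(Q_l)>C$ for all $l$, then $n(\lambda;\tau\omega)\ge N$.

{\rm (ii)} If $\int|f|^2d\mu_\lambda\le c\|f\|_*^2$ on a subspace of ${\rm H}^{\alpha/2}(\T^d)$ of codimension $N$, then $n(\lambda;\tau\omega)\le CN$.
\end{lemma}
\begin{proof}
Put $P(k):=\one_{[0,1)}(L(k))$ and $G(k):=P(k)(L(k)+\lambda)^{-1}$, understood as a function of $L(k)$, and let $G$ be the corresponding function of $L$. By the Birman--Schwinger principle, $n(\lambda;\tau\omega)=N_{(1,\infty)}(\tau\omega^{1/2}G\omega^{1/2})$. This is the largest dimension of a subspace of ${\rm H}^{\alpha/2}(\T^d;\mathfrak h)$ whose non-zero elements satisfy
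\begin{equation}\label{bs}
\tau\int_{\T^d}(G(k)f(k),f(k))_{\mathfrak h}\,dk>\|\omega^{-1/2}\mathcal F^*f\|^2 .
\end{equation}
By \eqref{floq}, the right-hand side is comparable with $\|f\|_*^2$.

Take a finite cover of $\T^d$ by neighbourhoods carrying the frames described in Subsection \ref{ss33}, and multiply the frames by smooth cut-off functions whose squares sum to one. We get $e_1,\dots,e_I\in C^\infty(\T^d;\mathfrak h)$ with $P(k)\le\sum_i(\cdot,e_i(k))_{\mathfrak h}e_i(k)$. The density of $\mu_\lambda$ equals $\|G(k)\|$, and
\begin{equation}\label{frame}
(G(k)v,v)_{\mathfrak h}\le\|G(k)\|\sum_i|(v,e_i(k))_{\mathfrak h}|^2,\qquad\|G(k)\|\le\tr G(k)\le\sum_i(G(k)e_i(k),e_i(k))_{\mathfrak h}.
\end{equation}
Since $\|(f,e_i)_{\mathfrak h}\|_*\le C\|f\|_*$, the first inequality shows that, for small $c$, \eqref{bs} fails whenever all $(f,e_i)_{\mathfrak h}$ belong to the subspace in (ii). This proves (ii).

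By the second inequality in \eqref{frame}, for each $l$ there is $i(l)$ with $\int_{Q_l}(Ge_{i(l)},e_{i(l)})_{\mathfrak h}dk\ge\mu_\lambda(Q_l)/I$. Let $\zeta_l$ be a rescaled copy of a fixed smooth function, equal to $1$ on $Q_l$ and supported in its double. For $f=\sum_lz_l\zeta_le_{i(l)}$, $z_l\in\mathbb C$, the supports are disjoint, so that
$$
\int(Gf,f)_{\mathfrak h}dk\ge I^{-1}\sum_l|z_l|^2\mu_\lambda(Q_l),\qquad\|f\|^2_{{\rm H}^r}\le C_r\sum_l|z_l|^2\ell(Q_l)^{d-2r}
$$
for every integer $r\ge0$. By interpolation the last bound also holds for $r=\alpha/2$. This gives (i).
\end{proof}

We construct the subspaces needed in (ii) by piecewise polynomial approximation, a method due to Birman and Solomyak \cite{BS1}. For eigenvalue estimates by counting cubes see also \cite{Fe,KN}.

Fix an integer $r>\alpha/2$. Let $\cP_j$ be the orthogonal projection in ${\rm L}^2(\T^d)$ onto the functions which are polynomials of degree less than $r$ on each $Q\in\cD_j$. The Poincar\'e inequality in ${\rm H}^r$ and interpolation give
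\begin{equation}\label{jack}
\|f-\cP_jf\|_{{\rm L}^2}\le C2^{-j\alpha/2}\|f\|_* .
\end{equation}
Since all norms on the polynomials of degree less than $r$ are equivalent,
\begin{equation}\label{poly}
\int_Q|h|^2d\mu_\lambda\le C2^{jd}\mu_\lambda(Q)\int_Q|h|^2dk,\qquad h\in\Ran\cP_j,\quad Q\in\cD_j .
\end{equation}

\begin{pr}\label{p3}
If \eqref{two} holds, then for small $\lambda$
$$
3^{-d}\max_jM_j(\lambda,C)-C\le\cN(\lambda)\le C+C\sum_{j\ge1}M_j(\lambda,cj^{-3}).
$$
\end{pr}
\begin{proof}
By Proposition \ref{p1} (i), there are $\tau_1,\tau_2>0$ such that
\begin{equation}\label{sand}
n(\lambda;\tau_1\omega)-O(1)\le\cN(\lambda)\le n(\lambda;\tau_2\omega)+O(1).
\end{equation}
From any $M$ cubes of $\cD_j$ we can select at least $3^{-d}M$ which do not touch. Their doubles are disjoint, and Lemma \ref{l4} (i) gives the lower bound.

Write $f=\sum_{j\ge1}f_j$ with $f_j:=(\cP_j-\cP_{j-1})f$ and $\cP_0:=0$. Require that, for every $j$, the function $f_j$ vanishes on each $Q\in\cD_j$ with $a_\lambda(Q)>cj^{-3}$. These are at most $C\sum_jM_j(\lambda,cj^{-3})$ linear conditions. Under them, \eqref{jack} and \eqref{poly} give $\|f_j\|_{{\rm L}^2(\mu_\lambda)}\le Cc^{1/2}j^{-3/2}\|f\|_*$. Sum over $j$, take $c$ small, and apply Lemma \ref{l4} (ii).
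\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} {\rm (i)}]
Here $Z$ is finite. Decreasing $\alpha$ slightly, we may assume that $\nu:=(\alpha-d)/2$ is not an integer. Fix $\beta\in(\alpha_*,\alpha)$.

If $\nu>0$, then ${\rm H}^{\alpha/2}$ is embedded in the H\"older space $C^\nu$, and we consider only those $f$ whose derivatives of order less than $\nu$ vanish on $Z$. This is a finite number of conditions. If $\nu<0$, we impose no conditions and use the embedding into ${\rm L}^{2d/(d-\alpha)}$. By Taylor's formula or H\"older's inequality, respectively,
\begin{equation}\label{hardy}
\int_{\dist(k,Z)\le2\ell}|f|^2dk\le C\ell^\alpha\|f\|_*^2,\qquad 0<\ell\le1 .
\end{equation}

Let $\Omega_j$ be the union of the admissible cubes of $\cD_j$, and $\Omega_0:=\emptyset$. These sets increase with $j$. By \eqref{jack} and \eqref{hardy}, $\|f-\one_{\Omega_j}\cP_jf\|_{{\rm L}^2}\le C2^{-j\alpha/2}\|f\|_*$. Hence $f=\sum_jf_j$, where
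$$
f_j:=\one_{\Omega_j}\cP_jf-\one_{\Omega_{j-1}}\cP_{j-1}f\in\Ran\cP_j
$$
is supported in $\Omega_j$, and $\|f_j\|_{{\rm L}^2}\le C2^{-j\alpha/2}\|f\|_*$. Definition \ref{d21} and \eqref{poly} now give
$$
\|f_j\|_{{\rm L}^2(\mu_\lambda)}\le C2^{-j(\alpha-\beta)/2}\|f\|_*
$$
uniformly in $\lambda$. Impose the finitely many conditions $f_1=\dots=f_J=0$, with $J$ large and independent of $\lambda$. Lemma \ref{l4} (ii) and Proposition \ref{p1} (i) show that $\cN(\lambda)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} {\rm (ii)}]
We have $a_\lambda(Q)\uparrow a_0(Q)$ as $\lambda\downarrow0$. By \eqref{sand} and Lemma \ref{l4} (i), it suffices to find arbitrarily many cubes with disjoint doubles and arbitrarily large $a_0(Q)$. If $Z$ is infinite, we take small cubes centred at distinct points of $Z$.

Let $Z$ be finite. Since $\alpha<\alpha_*$, there are admissible cubes $Q_l$ with $a_0(Q_l)\to\infty$. The measure $\mu_0$ is finite on compact subsets of $\T^d\setminus Z$, so $\ell(Q_l)\to0$. We may assume that the $Q_l$ converge to a point $z$. If $z\in Z$, then
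\begin{equation}\label{away}
\dist(z,Q_l)\ge\ell(Q_l).
\end{equation}

If $z\notin Z$, then $\mu_0(Q_l)$ is bounded, which forces $\alpha<d$. Among the cubes obtained from $Q_l$ by repeated bisection, take the maximal ones satisfying $\dist(z,Q')\ge\ell(Q')$. They cover $Q_l\setminus\{z\}$, and there are boundedly many of each size. Thus $\sum\ell(Q')^{d-\alpha}\le C\ell(Q_l)^{d-\alpha}$, and one of them has $a_0(Q')\ge a_0(Q_l)/C$. Replacing $Q_l$ by it, we again have \eqref{away}.

In both cases the closures of the doubles avoid $z$ and converge to it. Hence a subsequence of the cubes has disjoint doubles.
\end{proof}

\subsection{The exponents $\alpha_*$ and $\kappa$}\label{ss35}
Volumes of subanalytic sets need not depend subanalytically on parameters. The following substitute can be iterated. Put $\psi_n(t):=t(1+|\ln t|)^{n-1}$ and $\psi_n(0):=0$. Note that $\psi_n(t')\le C\psi_n(t)$ for $0\le t'\le t\le1$.

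\begin{lemma}\label{l5}
Let $S_x\subset[0,1]^n$ be a subanalytic family of sets. There exists a subanalytic function $v\geq0$ such that $v(x)\le|S_x|\le C\psi_n(v(x))$.
\end{lemma}
\begin{proof}
If $n=1$, then $S_x$ consists of boundedly many points and intervals with subanalytic endpoints, and we take $v(x)=|S_x|$. For $n>1$, let $h(x,y)$ be the length of the section of $S_x$ over $y\in[0,1]^{n-1}$; it is subanalytic. By induction, there is a function $v'(x,t)$ associated with the family $\{y\,|\,h(x,y)>t\}$. Put $v(x):=\sup_{0<t\le1}tv'(x,t)$. Then $v(x)\le|S_x|$, and
$$
|S_x|=\int_0^1|\{y\,|\,h(x,y)>t\}|\,dt\le v(x)+C\int_{v(x)}^1\psi_{n-1}(v(x)/t)\,dt\le C\psi_n(v(x)).\qedhere
$$
\end{proof}

Set ${\rm Log}\,y:=(-\ln y_1,\dots,-\ln y_n)$. The next lemma is a quantitative form of the polyhedrality of logarithmic limit sets (cf. \cite{Al}).

\begin{lemma}\label{l6}
If $\emptyset\ne S\subset(0,1]^n$ is subanalytic, then ${\rm Log}\,S$ lies at finite Hausdorff distance from a finite union of convex cones, each generated by finitely many vectors with non-negative integer entries.
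\end{lemma}
\begin{proof}
By the uniformization theorem \cite[Theorem 0.1]{BM}, $\overline S$ is the image of a compact real-analytic manifold under an analytic map $(y_1,\dots,y_n)$. Discard the components on which $y_1\cdots y_n$ vanishes identically. By \cite[Corollary 4.9]{BM}, after composition with a proper surjective analytic map, this product has locally normal crossings. The manifold is then covered by finitely many coordinate cubes $\{|u_i|\le\eta\}$ on which $y_l\asymp\prod_i|u_i|^{m_{li}}$ with integers $m_{li}\ge0$. On such a cube, wherever all $y_l\neq0$,
$$
{\rm Log}\,y=\sum_i(-\ln|u_i|)\,(m_{1i},\dots,m_{ni})+O(1),
$$
with zero vectors omitted from the sum. The numbers $-\ln|u_i|$ range independently over $[-\ln\eta,\infty)$. It remains to note that ${\rm Log}\,S$ is dense in ${\rm Log}(\overline S\cap(0,1]^n)$.
\end{proof}

For $k\in[0,1]^d$, $\ell\in(0,1/2]$ and $t\in(0,1]$ put
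$$
\mathcal V(k,\ell,t):=\ell^{-d}\,|Q(k,\ell)\cap\{E<t\}|.
$$
Lemma \ref{l5} provides a subanalytic function $v(k,\ell,t)$ with $v\le\mathcal V\le C\psi_d(v)$.

\begin{proof}[Proof of Theorem \ref{th2} {\rm (iii)}]
Part (i) and Theorem \ref{th1} with $W=\omega$ give $\alpha_*\ge2$. Apply Lemma \ref{l6} to
$$
S:=\{(\ell,t,y)\,|\,0<y\le v(k,\ell,t)\text{ for some admissible }Q(k,\ell)\}.
$$
Let $(b_i,c_i,n_i)$ be the generators of all the cones. Let $\beta_0$ be the largest of $0$ and the ratios $(c_i-n_i)/b_i$ with $b_i>0$. We claim that $\alpha_*=\beta_0$.

For each generator and each $x>0$ there are an admissible cube $Q$ and a number $t$ such that
\begin{equation}\label{ray}
\ell(Q)\asymp e^{-xb_i},\qquad t\asymp e^{-xc_i},\qquad\ell(Q)^{-d}\mu_0(Q\cap\{E<t\})\ge\mathcal V/t\ge c\,e^{x(c_i-n_i)} .
\end{equation}
Letting $x\to\infty$ for the generators with $b_i>0$, we get $\alpha_*\ge\beta_0$. If $b_i=0$ and $c_i>0$, the cubes in \eqref{ray} stay in a compact subset of $\T^d\setminus Z$, on which $1/E$ is integrable, while $t\to0$. Their measures $\mu_0(Q\cap\{E<t\})$ therefore tend to zero, and $n_i>c_i$.

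It follows that for each $\beta>\beta_0$ there is $\eps>0$ with $n_i\ge(1+2\eps)c_i-\beta b_i$ for all $i$. Hence $v\le Ct^{1+2\eps}\ell^{-\beta}$ on admissible cubes. Since $\psi_d(v)\le Cv^{(1+\eps)/(1+2\eps)}$, we get $\mathcal V\le Ct^{1+\eps}\ell^{-\beta}$, and
$$
\ell^{-d}\mu_0(Q(k,\ell))\le\sum_{l\ge0}2^{l+1}\mathcal V(k,\ell,2^{-l})\le C\ell^{-\beta}.
$$
Thus $\alpha_*\le\beta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Write $\cL:=2+|\ln\lambda|$, and introduce the subanalytic function
$$
F(k,\ell,\lambda):=\sup_{\lambda\le t\le1}v(k,\ell,t)/t\le1/\lambda .
$$
We have
\begin{equation}\label{F}
F/2\le\ell^{-d}\mu_\lambda(Q(k,\ell))\le C\cL^d\max\{F,1\}.
\end{equation}
The first inequality is immediate. For the second, bound the middle term by $\sum_t2\mathcal V(k,\ell,t)/t$, where $t$ runs over the $O(\cL)$ numbers $\min\{1,2^l\lambda\}$, $l\ge0$, and use $\psi_d(v)\le C\cL^{d-1}\max\{v,t\}$.

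Apply Lemma \ref{l5} again, to the sets
$$
\Sigma(\lambda,\ell,h):=\{k\in[0,1]^d\,|\,hF(k,\ell,\lambda)\ge1\}.
$$
We get a subanalytic $u(\lambda,\ell,h)$ with $u\le|\Sigma|\le C\psi_d(u)$. Put
$$
S:=\big\{(\lambda,\ell,h,y)\in(0,1]^4\,\big|\,\ell\le1/2,\ h\ge\lambda,\ 1/y\le\max\{1,\ell^{-d}u(\lambda,\ell,h)\}\big\}.
$$
Let $\mathcal K$ be the union of cones given by Lemma \ref{l6}, with generators $(a_i,b_i,c_i,n_i)$. Since $h\ge\lambda$ and $y\ge\ell^d$ on $S$, we have $c_i\le a_i$ and $n_i\le db_i$. Define
$$
\kappa(\alpha):=\max\{\xi_4\,|\,\xi\in\mathcal K,\ \xi_1\le1,\ \xi_3\ge\alpha\xi_2\},\qquad\mathcal A:=\{c_i/b_i\,|\,b_i>0\},
$$
and set $q_i:=c_i-\alpha b_i$. On each cone this is the linear program
\begin{equation}\label{lp}
\text{maximize }\sum x_in_i\quad\text{subject to}\quad x_i\ge0,\quad\sum x_ia_i\le1,\quad\sum x_iq_i\ge0 .
\end{equation}
It is feasible, and its value is at most $d/\alpha$. So the maximum is attained, and clearly $\kappa$ is non-increasing.

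\emph{Structure of $\kappa$.} The optimum of \eqref{lp} is attained at a vertex, where at most two of the $x_i$ are non-zero. The values at the vertices are $0$,
$$
\frac{n_i}{a_i}\quad(q_i\ge0,\ a_i>0),\qquad\text{and}\qquad\frac{n_iq_l-n_lq_i}{a_iq_l-a_lq_i}\quad(q_i<0<q_l).
$$
The signs of the $q_i$ are constant on each component of $(0,\infty)\setminus\mathcal A$. There $\kappa$ is the maximum of finitely many linear-fractional functions with integer coefficients. This proves (iii).

\emph{Upper bound.} We show that for every $\tau>0$ and small $\lambda$,
\begin{equation}\label{up}
\sum_jM_j(\lambda,\tau j^{-3})\le C\lambda^{-\kappa(\alpha)}\cL^C .
\end{equation}
Since $a_\lambda(Q)\le\ell(Q)^\alpha/\lambda$, non-zero terms have $j\le C\cL$. Consider such a term, and put $\ell:=2^{1-j}$, $h:=C_1\cL^{d+3}\ell^\alpha$. If $j=1$ or $h\ge1$, the term is at most $2^{jd}\le C\cL^C$.

Otherwise, let $k$ be a point of a counted cube $Q$. Then $Q\subset Q(k,\ell)$, so \eqref{F} gives $h\max\{F,1\}\ge1$ if $C_1$ is large. As $h<1$, this means that $k\in\Sigma(\lambda,\ell,h)$; in particular $h\ge\lambda$. Put $1/y:=\max\{1,\ell^{-d}u\}$. Then $(\lambda,\ell,h,y)\in S$, and
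$$
M_j(\lambda,\tau j^{-3})\le2^{jd}|\Sigma|\le C\ell^{-d}\psi_d(\max\{u,\ell^d\})\le C\cL^{d-1}/y .
$$
By Lemma \ref{l6}, in one of the cones there are $x_i\ge0$ with
$$
\sum x_ia_i\le|\ln\lambda|+C,\qquad\sum x_iq_i\ge-C\ln\cL,\qquad\sum x_in_i\ge|\ln y|-C .
$$
Decreasing the $x_i$ with $q_i<0$ by a total amount $O(\ln\cL)$, we make the second sum non-negative. The first sum does not increase, and the third loses $O(\ln\cL)$. By the homogeneity of \eqref{lp}, $|\ln y|\le\kappa(\alpha)|\ln\lambda|+C\ln\cL$. This proves \eqref{up}.

\emph{Lower bound.} Let $\alpha\notin\mathcal A$ and $\kappa(\alpha)>0$. We show that for every $\tau>0$ and small $\lambda$,
\begin{equation}\label{low}
\max_jM_j(\lambda,\tau)\ge c\lambda^{-\kappa(\alpha)} .
\end{equation}
Let $\xi$ be a maximizer in the definition of $\kappa(\alpha)$. A cone containing $\xi$ has a generator $\xi'$ with $q_i>0$. Indeed, otherwise $\xi$ would involve only generators with $q_i=0$. Since $\alpha\notin\mathcal A$, these have $b_i=0$, hence $n_i=0$, which contradicts $\kappa(\alpha)>0$.

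Given $\eta>0$, approximate $(|\ln\lambda|-D')\xi+D\xi'$ by a point of ${\rm Log}\,S$, choosing first $D$ and then $D'$ large and independent of $\lambda$. For small $\lambda$ we obtain $(\lambda',\ell,h,y)\in S$ with
$$
\lambda'\ge\lambda,\qquad h\le\eta\ell^\alpha,\qquad1/y\ge c\lambda^{-\kappa(\alpha)}>1 .
$$
Hence $|\Sigma(\lambda',\ell,h)|\ge\ell^d/y$. By \eqref{F} and $\mu_\lambda\ge\mu_{\lambda'}$, each $k$ in this set satisfies $\mu_\lambda(Q(k,\ell))\ge\ell^{d-\alpha}/(2\eta)$.

Choose $j$ with $2^{-j-1}<\ell\le2^{-j}$. The cube $Q(k,\ell)$ is covered by at most $2^d$ cubes of $\cD_j$ which meet it. If $\eta$ is small, one of them has $a_\lambda(Q)>\tau$, and $k$ lies in the closure of its double. Therefore $|\Sigma(\lambda',\ell,h)|\le(4\ell)^dM_j(\lambda,\tau)$, which gives \eqref{low}.

Estimates \eqref{up} and \eqref{low} imply (ii), and together with Proposition \ref{p3} they imply (i). When $\kappa(\alpha)=0$ the lower bounds in (i) and (ii) are trivial.
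\end{proof}

\appendix
\section{Proof of Proposition \ref{p21}}\label{app}

(i) Near a zero of $E$ we have $E(k)=\min_{|e|=1}(\mathsf h(k)e,e)$, where $\mathsf h(k)\ge0$ is an analytic matrix. Non-negative functions with uniformly bounded $C^2$-norms have, locally, uniformly Lipschitz square roots. Hence $\sqrt E$ is Lipschitz near $E^{-1}(0)$. In particular $E(k)\le C|k-z|^2$ near each zero $z$, so that $Z=E^{-1}(0)$ for $d=2$.

If this set is infinite, then $\alpha_*=\infty$. If it is finite and the quadratic lower bound holds, then $E\ge c\ell(Q)^2$ on admissible cubes. So $\alpha_*\le2$, and $\alpha_*=2$ by Theorem \ref{th2} (iii).

Suppose that $Z$ is finite and the bound fails near $z\in Z$. By its Puiseux expansion, the function $r\mapsto\min_{|k-z|=r}E(k)$ is $O(r^{2+2\eps})$ for some $\eps>0$. By the Lipschitz property, each small circle $|k-z|=r$ contains an arc of length $r^{1+\eps}$ on which $E\le Cr^{2+2\eps}$. The annulus $r\le|k-z|\le2r$ thus has $\mu_0$-measure at least $cr^{-\eps}$. It is covered by boundedly many admissible cubes of side $r/4$, whence $\alpha_*\ge2+\eps$.

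(ii) Let $\xi$ be the Fourier variable dual to $x_2$, and put $z=\pi x_1$, $q=\sqrt2\,\xi/\pi$. Then $H_0$ is the direct integral over $\xi$ of the Mathieu operators
$$
\pi^2\Big(-\frac{d^2}{dz^2}+2q\cos2z+\frac{q^2}2\Big).
$$
Let $e(k_1,\xi)$ be their first band function. It is even in $k_1$, and $e(k_1,\xi)>e(0,\xi)$ for $k_1\notin\Z$ \cite[Theorem XIII.89]{RS}.

The periodic ground state is even in $z$. On the real functions $y_0+\sqrt2\sum_{n\ge1}y_n\cos2nz$, the quadratic form of the operator in brackets, averaged over a period, equals
\begin{multline*}
\sum_{n\ge0}\Big(4n^2+\frac{q^2}2\Big)y_n^2+2\sqrt2\,qy_0y_1+2q\sum_{n\ge1}y_ny_{n+1}\\
=\Big(\frac{qy_0}{\sqrt2}+2y_1\Big)^2+\sum_{n\ge1}\Big(\frac{qy_n}{\sqrt2}+\sqrt2\,y_{n+1}\Big)^2+\sum_{n\ge2}(4n^2-2)y_n^2 .
\end{multline*}
Hence $e(0,\xi)>0$ for $\xi\ne0$, while $e(0,0)=0$. So $\inf\sigma(H_0)=0$, the function $E$ vanishes only at $k=0$, and near this point $E(k)=e(k_1,2\pi k_2)$ is analytic.

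For small $k_1$ we have $e(k_1,0)=4\pi^2k_1^2$. The lowest Mathieu characteristic value is $-q^2/2+7q^4/128+O(q^6)$ \cite[Eq.~20.2.25]{AS}, so $e(0,\xi)=7\pi^2q^4/128+O(q^6)$. Since $e$ is even in $k_1$, we conclude that
$$
E(k)\asymp k_1^2+k_2^4,\qquad k\in[-1/2,1/2]^2 .
$$
The edge is attained by one band only, so $\gamma=3/4$; also $Z=\{0\}$.

Let $Q$ be a cube of side $\ell$. If $|k_1|\ge\ell$ on $Q$, then $\mu_\lambda(Q)\le C$. If $|k_2|\ge r$ on $Q$, integration in $k_1$ gives
\begin{equation}\label{ex}
\mu_\lambda(Q)\le C\ell\,(r^2+\sqrt\lambda)^{-1}.
\end{equation}
Thus $\mu_0(Q)\le C/\ell$ for admissible cubes, and this order is attained by $Q((0,2\ell),\ell)$. Therefore $\alpha_*=3$.

Let $2<\alpha<3$, and let $\ell=2^{-j}$ be small. A cube counted in $M_j(\lambda,1)$ must touch the axis $k_1=0$. By \eqref{ex}, it lies in the strip $|k_2|\le C\ell^{(\alpha-1)/2}$, and it can exist only if $\ell^{\alpha-1}\ge c\sqrt\lambda$. Hence
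$$
M_j(\lambda,1)\le C\ell^{(\alpha-3)/2}\le C\lambda^{-(3-\alpha)/(4(\alpha-1))}
$$
whenever $M_j(\lambda,1)\neq0$. Conversely, take the least dyadic $\ell$ with $\ell^{\alpha-1}\ge C_1\sqrt\lambda$. For small $\lambda$ we have $\sqrt\lambda\le\ell\le\lambda^{1/4}$. Each dyadic cube of side $\ell$ which touches the axis and lies in $|k_2|\le\lambda^{1/4}$ has $a_\lambda(Q)\ge c\ell^{\alpha-1}/\sqrt\lambda>1$, provided that $C_1$ is large. The number of these cubes is of order $\lambda^{1/4}/\ell\asymp\lambda^{-(3-\alpha)/(4(\alpha-1))}$.

Theorem \ref{th3} (ii) now gives the formula for $\kappa$ on $(2,3)\setminus\mathcal A$. By monotonicity it holds on the whole interval.

\end{document}
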